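\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\End{\operatorname{End}\nolimits}
\def\Ext{\operatorname{Ext}\nolimits}
\def\Hom{\operatorname{Hom}\nolimits}
\def\id{\operatorname{id}\nolimits}
\def\Ind{\operatorname{Ind}\nolimits}
\def\Res{\operatorname{Res}\nolimits}
\def\res{\operatorname{res}\nolimits}
\def\Spec{\operatorname{Spec}\nolimits}
\def\Frac{\operatorname{Frac}\nolimits}
\def\MF{\operatorname{MF}\nolimits}
\def\op{{\mathrm{op}}}
\def\co{{\mathrm{co}}}
\def\mModgr{\operatorname{\!-modgr}\nolimits}
\def\Gsl{{\mathfrak{sl}}}
\def\Gg{{\mathfrak{g}}}
\def\Gp{{\mathfrak{p}}}
\def\Gq{{\mathfrak{q}}}
\def\GS{{\mathfrak{S}}}
\def\CA{{\mathcal{A}}}
\def\CD{{\mathcal{D}}}
\def\CH{{\mathcal{H}}}
\def\CL{{\mathcal{L}}}
\def\CT{{\mathcal{T}}}
\def\BA{{\mathbf{A}}}
\def\BC{{\mathbf{C}}}
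\def\BP{{\mathbf{P}}}
\def\BZ{{\mathbf{Z}}}
\def\bi{{\mathbf{i}}}
\def\bj{{\mathbf{j}}}
\def\iso{\buildrel \sim\over\to}

\begin{document}
\title[Non-commutative zastavas]{$2$-Representations of Kac-Moody algebras
from non-commutative zastavas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Rouquier \cite{Rou3} has realized the universal $2$-Verma module of $\Gsl_2$
by coherent sheaves on spaces of based quasi-maps $\BP^1\to\BP^1$, and the
simple $2$-representations of $\Gsl_2$ by matrix factorizations on those
spaces. We extend both results to all symmetrizable Kac-Moody algebras.

The algebraic side is known in that generality. Simple $2$-representations
come from cyclotomic quiver Hecke algebras \cite{KanKa,Web1,Rou2}, and Naisse
and Vaz \cite{NaiVa1,NaiVa2} obtain $2$-Verma modules by adding odd generators
to quiver Hecke algebras. Maksimau and Stroppel \cite{MakSt} have constructed
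the Naisse-Vaz algebras in Borel-Moore homology. They expect an extension of
\cite{Rou3} beyond $\Gsl_2$ to involve coherent sheaves on the zastavas of
\cite{FeiFiKuMi}.

\smallskip
The zastavas themselves are too small for this. The natural torus has a single
fixed point, so the localized equivariant Grothendieck group has rank $1$,
whereas a Verma module of $\Gsl_3$ has weight spaces of unbounded dimension.
We use instead an algebra $A_\nu$, obtained by adding one generator to the
quiver Hecke algebra. It is finite over its center. In type $ADE$ we show that
the center is the ring of functions on the zastava and that $A_\nu$ is a
non-commutative crepant resolution of it (Propositions \ref{pr:zastava} and
\ref{pr:nccr}). For $\Gsl_2$ it is a matrix algebra over its center.

Our main result (Theorem \ref{th:main}) holds for every symmetrizable type and
over every field. It identifies factorizations of a superpotential over
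$A_\nu$ with dg modules over the Naisse-Vaz algebra, compatibly with the
functors $E_i$, $F_i$ and with the quiver Hecke action. The zero
superpotential gives the universal $2$-Verma module. Other choices give the
parabolic $2$-Verma modules and all the simple integrable
$2$-representations (Theorem \ref{th:simple}).

\smallskip
The algebra $A_\nu$ is the part of a cylindrical quiver Hecke algebra in which
strands wind in one direction only. Webster \cite{Web2} has shown that the full
cylindrical algebras give non-commutative resolutions of Coulomb branches that
admit a resolution of Braverman-Finkelberg-Nakajima type. They also arise in
Floer theory \cite{ADLSZ}. Our study of the center follows \cite{BraFiNa}: we
use monopole operators (cf also \cite{Wee}) and a comparison in codimension
one. The superpotential is one of the terms of the Gaiotto-Witten
superpotential, in the form given in \cite{BraDoFi}. The equivalence is a
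Koszul duality, as in \cite{Rou3}, and we prove it by the methods of
\cite{BeGiSo,Po}.

Two geometric questions are left open. Outside type $ADE$, we take the spectrum
of the center as our zastava and we do not give it a modular interpretation
(cf \cite{MuWe} for zastavas of arbitrary quivers). In type $A$, we do not
compare $A_\nu$ with Laumon's resolution.

\section{Non-commutative zastavas and correspondences}
\subsection{Quiver Hecke algebras}
Let $k$ be a field. Let $\Gg$ be a symmetrizable Kac-Moody algebra with simple
roots $(\alpha_i)_{i\in I}$ and an invariant form such that
$(\alpha_i,\alpha_i)\in 2\BZ_{>0}$. For $i\neq j$, we fix
$Q_{ij}(u,v)=Q_{ji}(v,u)\in k[u,v]$, homogeneous of degree
$-2(\alpha_i,\alpha_j)$ when $\deg u=(\alpha_i,\alpha_i)$ and
$\deg v=(\alpha_j,\alpha_j)$, with a non-zero coefficient of
$u^{-\langle\alpha_i^\vee,\alpha_j\rangle}$. Every irreducible factor of
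$Q_{ij}$ involves both variables. We put $Q_{ii}=0$.

Let $\nu$ be a sum of $n$ simple roots and let $I^\nu$ be the set of sequences
$\bi=(i_1,\ldots,i_n)$ with $\sum\alpha_{i_a}=\nu$. The quiver Hecke algebra
$H=H_\nu$ \cite{KhoLa,Rou1} is generated by the ring
$\bigoplus_{\bi\in I^\nu}k[x]e(\bi)$, where $x=(x_1,\ldots,x_n)$, and by
$\tau_1,\ldots,\tau_{n-1}$, with relations
$$\tau_ae(\bi)=e(s_a\bi)\tau_a,\quad
\tau_a\tau_b=\tau_b\tau_a\ \text{ if }|a-b|>1,\quad
\tau_a^2e(\bi)=Q_{i_ai_{a+1}}(x_a,x_{a+1})e(\bi),$$
$$(\tau_af-s_a(f)\tau_a)e(\bi)=\delta_{i_a,i_{a+1}}
\frac{f-s_a(f)}{x_a-x_{a+1}}e(\bi)\ \text{ for }f\in k[x],$$
$$(\tau_a\tau_{a+1}\tau_a-\tau_{a+1}\tau_a\tau_{a+1})e(\bi)=
\delta_{i_a,i_{a+2}}\frac{Q_{i_ai_{a+1}}(x_a,x_{a+1})-
Q_{i_ai_{a+1}}(x_{a+2},x_{a+1})}{x_a-x_{a+2}}e(\bi).$$
Choosing reduced expressions gives a basis $(\tau_w)_{w\in\GS_n}$ of $H$ over
$\bigoplus k[x]e(\bi)$. The center of $H$ is the polynomial ring
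$S=S_\nu=(\bigoplus k[x]e(\bi))^{\GS_n}$. We denote by $H_{m,n-m}$ the
subalgebra obtained by omitting the generator $\tau_m$.

An {\em orientation} $o$ is a choice, for each pair $\{i,j\}$, of a
decomposition $Q_{ij}(u,v)=Q^o_{ij}(u,v)Q^o_{ji}(v,u)$ with one factor equal to
$1$. Consider the algebra
$$\CA=\Bigl(\bigoplus_{\bi\in I^\nu}k(x)[y_1,\ldots,y_n]e(\bi)\Bigr)\rtimes\GS_n$$
and its part $\CH$ of degree $0$ in the $y_a$. Given $o$ and $a\neq b$, define
$\kappa_{ab}\in\CH$ by
$$\kappa_{ab}e(\bi)=\begin{cases}
(x_a-x_b)^{-1}e(\bi)&\text{ if }i_a=i_b\\
Q^o_{i_ai_b}(x_a,x_b)e(\bi)&\text{ otherwise.}\end{cases}$$
The polynomial representation embeds $H$ in $\CH=H\otimes_S\Frac(S)$, with
$$\tau_ae(\bi)\mapsto\bigl(s_a\kappa_{a,a+1}+
\delta_{i_a,i_{a+1}}(x_a-x_{a+1})^{-1}\bigr)e(\bi).$$

\subsection{The algebras $A_\nu$}
Let $\rho\in\GS_n$ be the cycle $a\mapsto a+1$. For $n>0$, we define $A=A_\nu$
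to be the algebra generated by $H$ and an element $\pi$, with relations
$$\pi e(\bi)=e(\rho\bi)\pi,\quad \pi x_a=x_{\rho(a)}\pi,\quad
\pi\tau_a=\tau_{a+1}\pi\ \text{ for }a\le n-2,\quad
\pi^2\tau_{n-1}=\tau_1\pi^2.$$
We put $A_0=k$.

We fix integers $m_i$. The usual grading of $H$ extends to an {\em internal}
grading of $A$, with
$\deg\pi e(\bi)=(\alpha_{i_n},\nu-\alpha_{i_n})-m_{i_n}$. There is also a
{\em winding} grading by the root lattice, for which $H$ is in degree $0$ and
$\pi e(\bi)$ is in degree $\alpha_{i_n}$. Taking heights gives a decomposition
$A=\bigoplus_{m\ge0}A^m$, with $A^0=H$ and $A^1=H\pi H$. We view $H$-modules as
$A$-modules with $\pi$ acting by $0$. Modules are graded, and we omit shifts of
the internal grading.

The algebra $A$ has an anti-automorphism $\iota$ that fixes $\pi$, reverses
sequences, sends $x_a$ to $x_{n+1-a}$ and sends $\tau_a$ to $\pm\tau_{n-a}$. The
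sign is $-$ exactly on the $e(\bi)$ with $i_a=i_{a+1}$.

We put $c_a=\pi\tau_{n-1}\cdots\tau_a$ for $1\le a\le n$, so that $c_n=\pi$.

\begin{lemma}\label{le:basis}
The products $c_{a_1}\cdots c_{a_m}$ with $a_1\le\cdots\le a_m$ form a basis of
the left $H$-module $A^m$. The assignment $\pi\mapsto\rho y_n$ embeds $A$ in
$\CA$, and $\CA=A\otimes_S\Frac(S)$.
\end{lemma}

\begin{proof}
Order the words in $\pi$ and the $\tau_a$ first by the number of letters
$\tau$, then by the number of pairs formed by a letter $\pi$ and a letter
$\tau$ to its right. We work modulo the span of smaller words over
$\bigoplus k[x]e(\bi)$. The braid relations then hold, and words containing
$\tau_a^2$, or $\pi\tau_a$ with $a\le n-2$, vanish. This leaves the words
$\tau_wc_{a_1}\cdots c_{a_m}$. For $b>a$ we have, up to words with fewer letters
$\tau$,
$$c_bc_a=\pi^2(\tau_{n-2}\cdots\tau_{b-1})(\tau_{n-1}\cdots\tau_a)\equiv
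\pi^2(\tau_{n-1}\cdots\tau_a)(\tau_{n-1}\cdots\tau_b)=\tau_1c_{a+1}c_b.$$
This substitution lowers the number of pairs by $b-a+1$. So the ordered
products span $A^m$.

The element $\rho y_n$ satisfies the relations of $\pi$, since
$(\rho y_n)^2=\rho^2y_{n-1}y_n$. Together with $\CH$, it generates $\CA$. The
part of $\CA$ of degree $m$ in the $y_a$ is free over $\CH$ of rank
$\binom{n+m-1}{m}$, which is the number of ordered products. Their images are
therefore a basis of that part.
\end{proof}

Applying $\iota$ shows that $A$ is also free as a right $H$-module.

\subsection{Central elements}\label{se:central}
Let $1\le m\le n$. Given $J\subset\{1,\ldots,n\}$, we put
$y_J=\prod_{a\in J}y_a$. Let $\CA_{(m)}=\bigoplus_{|J|=m}\CH y_J$ and
$\kappa_{(m)}=\prod_{a\le m<b}\kappa_{ab}$. We define a morphism of left
$\CH$-modules
$$\omega_m:\CA_{(m)}\to\CH,\quad \sum_Jh_Jy_J\mapsto
h_{\{1,\ldots,m\}}\kappa_{(m)}^{-1}.$$
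The next lemma is a form of the comparison of induction and coinduction in
\cite{LauVa}.

\begin{lemma}\label{le:dual}
The left $H$-module $H\pi^mH$ is free of finite rank. Its dual is generated, as
a right $H$-module, by the maps $z\mapsto\omega_m(zh)$ for $h\in H$. An element
$z\in\CA_{(m)}$ lies in $H\pi^mH$ if and only if $\omega_m(zH)\subset H$. We have
$\omega_1(c_a)=\delta_{a,1}$.
\end{lemma}

\begin{proof}
Let $U$ be the set of shortest representatives of
$(\GS_{n-m}\times\GS_m)\backslash\GS_n$. Its longest element is $u_0=\rho^{-m}$,
and $\ell(v^{-1}u_0)=\ell(u_0)-\ell(v)$ for $v\in U$. We have
$\pi^m=\rho^my_{n-m+1}\cdots y_n$, hence $\pi^mH_{n-m,m}=H_{m,n-m}\pi^m$ and
$H\pi^mH=\sum_{u\in U}H\pi^m\tau_u$.

Let $\tau$ be a product of at most $\ell(u_0)$ generators $\tau_a$. Its
expansion in $\CH$ involves only subwords, and $\pi^mw$ is a multiple of
$y_{\{1,\ldots,m\}}$ only for $w\in(\GS_{n-m}\times\GS_m)u_0$. So
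$\omega_m(\pi^m\tau)$ is $1$ if the product is a reduced expression of $u_0$, and
it is $0$ otherwise. It follows that $\omega_m(H\pi^mH)\subset H$ and that
$\bigl(\omega_m(\pi^m\tau_u\tau_{v^{-1}u_0})\bigr)_{u,v\in U}$ is a unitriangular
matrix over $H$. In particular, the $\pi^m\tau_u$ form a basis of $\CA_{(m)}$
over $\CH$. All the assertions follow.
\end{proof}

Let $Z=Z_\nu$ be the center of $A$. Given
$f\in(\bigoplus k[x]e(\bi))^{\GS_m\times\GS_{n-m}}$, the element
$$w_m(f)=\sum_{v\in\GS_n/(\GS_m\times\GS_{n-m})}v(f\kappa_{(m)}y_1\cdots y_m)$$
is central in $\CA$. We have $\omega_m(w_m(f)h)=hf$ for $h\in H$, so
$w_m(f)\in Z$ by Lemma \ref{le:dual}.

Given a family $\gamma=(\gamma_i)_{i\in I}$ of polynomials in one variable $z$,
we put
$$\gamma(x_1)=\sum_\bi\gamma_{i_1}(x_1)e(\bi)\quad\text{and}\quad
W_\gamma=w_1(\gamma(x_1)).$$
This is the only element of $A^1$ such that $\omega_1(W_\gamma h)=h\gamma(x_1)$
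for all $h\in H$. In particular, it does not depend on $o$. For $\nu=0$, we put
$W_\gamma=0$.

\subsection{Quasi-maps}
We fix $\bi\in I^\nu$, with stabilizer $\GS_\nu$. This identifies $S$ with
$k[x]^{\GS_\nu}$ and the center of $\CA$ with $k(x)[y]^{\GS_\nu}$. We put
$$Y_a=y_a\prod_{i_b\neq i_a}\kappa_{ab}\quad\text{and}\quad
g_i(z)=\prod_{i_a=i}(z-x_a).$$
Let $h_i(z)$ be the polynomial of degree less than $\deg g_i$ with
$h_i(x_a)=Y_a$ whenever $i_a=i$. We have
\begin{equation}\label{eq:W}
W_\gamma=\sum_a\frac{\gamma_{i_a}(x_a)Y_a}{g'_{i_a}(x_a)}=
\sum_i\res\frac{\gamma_i(z)h_i(z)}{g_i(z)}dz,
\end{equation}
where $\res$ is the sum of the residues on $\BA^1$. So the coefficients of the
$h_i$ are in $Z$, and the embedding $Z\subset k(x)[Y]^{\GS_\nu}$ does not depend
on $o$.

Let $C_o$ be the polynomial ring over $S$ generated by the coefficients of the
polynomials that interpolate the $y_a$ in place of the $Y_a$. Let $\Gp$ be a
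prime of height one of $k[x]$. We define
$$Z(\Gp)=\begin{cases}
k[x]_\Gp\bigl[Y,\frac{Y_a-Y_b}{x_a-x_b}\bigr]&
\text{ if }x_a-x_b\in\Gp,\ a\neq b,\ i_a=i_b\\[4pt]
k[x]_\Gp\bigl[Y,\frac{Y_aY_b}{Q_{i_ai_b}(x_a,x_b)}\bigr]&
\text{ if }Q_{i_ai_b}(x_a,x_b)\in\Gp,\ i_a\neq i_b\\[4pt]
k[x]_\Gp[Y]&\text{ if there is no such pair }\{a,b\}.\end{cases}$$
There is at most one pair $\{a,b\}$ as in the first two lines.

\begin{prop}\label{pr:center}
We have $Z=\bigcap_oC_o=\bigl(\bigcap_\Gp Z(\Gp)\bigr)^{\GS_\nu}$. This is a
finitely generated normal domain of dimension $2n$, and $A$ is a finite
$Z$-module.
\end{prop}

\begin{proof}
The $C_o$-module $L_o=\bigoplus_{\bj\in I^\nu}C_o[x]e(\bj)$ is free of rank $n!$.
It is stable under $\GS_n$, the $x_a$, the $y_a$ and the Demazure operators,
hence under $A$. So $Z\subset\bigcap_oC_o$.

The ring $C_o[x]$ is free over $k[x]$, so it is the intersection of its
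localizations at the primes $\Gp$. In the first and third cases, the
localization is $Z(\Gp)$, and we can replace $Y$ by $y$ in the description of
that ring. In the second case, it is obtained from $k[x]_\Gp[Y]$ by adjoining
$Y_a/Q$ or $Y_b/Q$, according to $o$, where $Q=Q_{i_ai_b}(x_a,x_b)$. The
intersection of these two rings is $Z(\Gp)$. This gives the second equality.

\smallskip
Now fix $o$ and let $f=\sum_\mu f_\mu y^\mu$ be a non-zero element of
$(\bigcap Z(\Gp))^{\GS_\nu}$. Among the exponents that occur, choose $\mu$ whose
decreasing rearrangement is maximal for the dominance order. Put
$\kappa^\mu=\prod_{a\neq b}\kappa_{ab}^{\max(\mu_a-\mu_b,0)}$. We claim that
$f_\mu/\kappa^\mu$ is regular at every $\Gp$.

This is clear in the third case. In the second case, it holds because
$\kappa^\mu y^\mu$ is a unit times $Y^\mu Q^{-\min(\mu_a,\mu_b)}$. In the first
case, assume $\mu_a\ge\mu_b$. Consider the component of $f$ of degree
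$\mu_a+\mu_b$ in $(y_a,y_b)$ and of degree $\mu_c$ in every other $y_c$. By
maximality, it is divisible by $(y_ay_b)^{\mu_b}$ over $k(x)$. By Gauss's lemma,
the same holds in $Z(\Gp)$, a polynomial ring over $k[x]_\Gp$ in
$\frac{y_a-y_b}{x_a-x_b}$ and the $y_c$, $c\neq a$. The quotient has degree
$\mu_a-\mu_b$ in $(y_a,y_b)$, so $f_\mu$ has a pole of order at most
$\mu_a-\mu_b$. The claim follows. Thus $f_\mu/\kappa^\mu$ is a polynomial,
invariant under the stabilizer of $\mu$ in $\GS_\nu$.

If $\mu=0$, then $f\in S$. Otherwise, let $J_r=\{a\,|\,\mu_a\ge r\}$ for
$1\le r\le\max\mu$, and let $f_r\in k[x]$ be invariant under the stabilizer of
$J_r$ in $\GS_\nu$. The sum of the translates of
$f_ry_{J_r}\prod_{a\in J_r,b\notin J_r}\kappa_{ab}$, over the $\GS_\nu$-orbit of
$J_r$, is one of the central elements of \S\ref{se:central}. In the product of
these elements, the coefficient of $y^\mu$ is $\kappa^\mu\prod f_r$, and the
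exponents outside $\GS_\nu\mu$ have strictly smaller rearrangements. The
products $\prod f_r$ span the invariants of the stabilizer of $\mu$. Indeed,
these invariants are generated by the elementary symmetric functions of the
sets $\{x_a\,|\,i_a=i,\ \mu_a=r\}$, and those are obtained by dividing monic
polynomials attached to $J_r$ and $J_{r+1}$. So we can remove the orbit of $\mu$
from $f$ by subtracting an element of $Z$. By induction, $f\in Z$.

\smallskip
The algebra $\CA$ is a matrix algebra over its center, with standard module
$L_o\otimes_S\Frac(S)$. So the characteristic polynomial of an element of $A$
acting on $L_o$ does not depend on $o$, and its coefficients are in
$\bigcap C_o=Z$. By Shirshov's theorem \cite[\S 13.8]{McCRo}, a finitely
generated algebra that satisfies a polynomial identity and is integral over its
center is a finite module over a finitely generated central subalgebra. This
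gives the finiteness statements. Finally, $Z$ is an intersection of normal
domains, and it has the same fraction field as $C_o$.
\end{proof}

We put $V_\nu=\Spec Z_\nu$.

\begin{prop}\label{pr:zastava}
Assume that $\Gg$ has type $ADE$, that $k=\BC$ and that $Q_{ij}=\pm(u-v)$ for
adjacent $i$ and $j$. Then $V_\nu$ is the zastava of based quasi-maps of degree
$\nu$ from $\BP^1$ to the flag variety. The polynomials $g_i$ and $h_i$ are the
two highest components of the $i$-th Pl\"ucker coordinate.
\end{prop}

\begin{proof}
We use the following facts from \cite[\S 2(i)]{BraFiNa} and
\cite[\S\S 2, 3, 5]{BraDoFi}. The zastava is affine and flat over $\Spec S$.
After ordering the roots $x_a$ of the $g_i$, the $x_a$ and the
$Y_a=h_{i_a}(x_a)$ are coordinates away from the diagonals. Where the roots
split into two disjoint groups, the zastava is the product of the corresponding
smaller zastavas, compatibly with the residues $Y_a/g'_{i_a}(x_a)$. For $n=2$,
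the ring of functions, with ordered roots, is obtained from $\BC[x,Y]$ by
adjoining $\frac{Y_1-Y_2}{x_1-x_2}$ if $i_1=i_2$, by adjoining
$\frac{Y_1Y_2}{x_1-x_2}$ if $i_1$ and $i_2$ are adjacent, and it is $\BC[x,Y]$
otherwise.

At a prime $\Gp$ of height one, at most two roots collide. So the ring of
functions on the zastava with ordered roots has localization $Z(\Gp)$. By
flatness, it equals $\bigcap Z(\Gp)$. We take invariants and apply Proposition
\ref{pr:center}.
\end{proof}

\subsection{Correspondences}
Let $i\in I$ and $\nu'=\nu+\alpha_i$. We write $A'=A_{\nu'}$ and $H'=H_{\nu'}$. Let
$e=e(\nu,i)$ (resp. $e(i,\nu)$) be the sum of the idempotents of the sequences
that end (resp. begin) with $i$. We have $H\otimes k[x_{n+1}]\subset eH'e$.
We define
$$B_{\nu,i}=A'e/A'\pi e.$$

\begin{lemma}\label{le:B}
\begin{enumerate}
\item $B_{\nu,i}$ is an $(A',A\otimes k[x_{n+1}])$-bimodule, where $\pi\in A$ acts
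by right multiplication by $\pi\tau_n$. We have
$H'e\otimes_HA\iso B_{\nu,i}$.
\item There is an exact sequence of left $A'$-modules
$$0\to A'e(i,\nu)\xrightarrow{\ \cdot\pi\ }A'e(\nu,i)\to B_{\nu,i}\to0.$$
\item The left action of $W_\gamma\in A'$ on $B_{\nu,i}$ is equal to the right
action of $W_\gamma\in A$.
\item $Z_{\nu'}$ acts on $B_{\nu,i}$ through a morphism
$\psi:V_\nu\times\BA^1\to V_{\nu'}$. This morphism multiplies $g_i$ and $h_i$ by
$z-x_{n+1}$ and does not change $g_j$ and $h_j$ for $j\neq i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $n=0$ is clear, and we assume $n>0$. Right multiplication by
$H\otimes k[x_{n+1}]$ preserves $A'\pi e$. So does right multiplication by
$p=\pi\tau_ne$, since $\pi^2\tau_n=\tau_1\pi^2$. Modulo $A'\pi e$, we have
$px_n\equiv x_1p$ and $px_{n+1}\equiv x_{n+1}p$, and
$$p^2\tau_{n-1}=\pi^2\tau_{n-1}\tau_n\tau_{n-1}e\equiv
\pi^2\tau_n\tau_{n-1}\tau_ne=\tau_1p^2.$$
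The other relations hold in $A'$. This defines the right action. For $a\le n$,
the element $c_a$ of $A$ acts as the element $c_a$ of $A'$. The submodule
$A'\pi$ is spanned by the ordered products that end with $c_{n+1}$. So (1) and
(2) follow from Lemma \ref{le:basis}.

The map $\omega_1$ for $A'$ vanishes on $H'\pi$. It induces $\id\otimes\omega_1$ on
the degree one part $H'e\otimes_HA^1$ of $B_{\nu,i}$. For $h\in H$, this map sends
both $W_\gamma e\cdot h$ and $e\cdot W_\gamma h$ to $h\gamma(x_1)e$. By Lemma
\ref{le:dual}, we have $W_\gamma e=e\cdot W_\gamma$ in $B_{\nu,i}$. This proves (3),
because $W_\gamma$ is central.

By (3) and (\ref{eq:W}), the rational functions $h_j/g_j$ act in the same way on
both sides. The polynomial $g_j$ for $\nu'$ acts as
$(z-x_{n+1})^{\delta_{ij}}g_j$. So $Z_{\nu'}$ acts by elements of the fraction field
of $Z[x_{n+1}]$. They preserve the finite torsion-free module $B_{\nu,i}$, so they
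belong to the normal ring $Z[x_{n+1}]$.
\end{proof}

We put
$$F_i=B_{\nu,i}\otimes_A-\quad\text{and}\quad E_i=R\Hom_{A'}(B_{\nu,i},-).$$
The functor $F_i$ is exact, and on the underlying $H$-modules it is the usual
induction. In particular, $F_{i_n}\cdots F_{i_1}(k)=He(\bi)$.

When $\Gg=\Gsl_2$, the variety $V_\nu$ is the affine space of pairs $(g,h)$ and
$A=H\otimes_SZ$ is a matrix algebra over $Z$. Under Morita equivalence,
$B_{\nu,i}$ becomes the structure sheaf of $V_\nu\times\BA^1$. So we recover the
correspondence of \cite{Rou3} and, up to shifts, its functors.

\subsection{Resolutions}
\begin{lemma}\label{le:P}
The $A$-module $H$ has a projective resolution $(P,\delta)$ with
$P^{-r}=A\otimes_HK^r$, where $K^r$ is in winding degree $r$ and is a sum of
$\binom nr|I^\nu|$ modules of the form $He(\bj)$. We have $\Ext^r_A(H,A)=0$ for
$r\neq n$. The bimodule $\Theta=\Ext^n_A(H,A)$ is concentrated in winding degree
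$-n$ and is invertible over $H$.
\end{lemma}

\begin{proof}
We argue by induction on $n$. Apply $F_i$ to a resolution of $He(\bi)$ and
replace each term by the resolution of Lemma \ref{le:B}(2). We obtain a
resolution of $H'e(\bi,i)$ with $\binom nr+\binom n{r-1}$ summands $A'e(\bj)$ in
degree $-r$, all generated in winding degree $r$.

The dual of the sequence of Lemma \ref{le:B}(2) gives
$R\Hom_{A'}(B_{\nu,i},A')=B^\vee[-1]$, where $B^\vee=e(i,\nu)A'/\pi e(\nu,i)A'$. The
elements $x_a$, $\tau_a$ and $\pi$ of $A$ act on $B^\vee$ by left multiplication by
$x_{a+1}$, $\tau_{a+1}$ and $\tau_1\pi$, as $\pi\cdot\pi\tau_n=\tau_1\pi\cdot\pi$. Up to
signs, this is the transform of $B_{\nu,i}$ by $\iota$, so
$B^\vee\simeq A\otimes_He(i,\nu)H'$. For a perfect $A$-module $M$, we deduce an
isomorphism of complexes of right $H'$-modules
$$R\Hom_{A'}(F_iM,A')\simeq R\Hom_A(M,A)\otimes_He(i,\nu)H'[-1].$$
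By induction, $R\Hom_A(He(\bi),A)\simeq e(i_n,\ldots,i_1)H[-n]$, in winding degree
$-n$. So $\Theta$ is free of rank one as a right $H$-module. Since $R\Hom_A(-,A)$
is a duality on perfect complexes, the left action identifies $H$ with the
endomorphism ring of that right module. So $\Theta$ is invertible.
\end{proof}

Let $\varepsilon\in H$ be an idempotent of rank one in the polynomial
representation, for example a product of divided power idempotents.

\begin{prop}\label{pr:nccr}
The $Z$-module $A$ is maximal Cohen-Macaulay and $A\iso\End_Z(A\varepsilon)$. If
$\Gg$ is finite-dimensional, then $A$ has finite global dimension.
\end{prop}

In the setting of Proposition \ref{pr:zastava}, the variety $V_\nu$ is Gorenstein
\cite[Theorem 1.2]{BraFi}. So $A_\nu$ is a non-commutative crepant resolution of
the zastava in the sense of \cite{VdB}.

\begin{proof}
A suitable combination of the two gradings makes $Z$ a connected graded ring.
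The depth of $A$ is the least $r$ such that $\Ext^r_A(M,A)\neq0$ for some graded
simple module $M$. Such an $M$ is a finite-dimensional $H$-module, and
$R\Hom_A(M,A)=R\Hom_H(M,\Theta)[-n]$. As $\Theta$ is free over $S$, a polynomial
ring in $n$ variables, the depth is at least $2n=\dim Z$.

The projective dimension of $M$ over $A$ exceeds that over $H$ by at most $n$.
The algebra $H$ has finite global dimension in finite type \cite{McN}. This
proves the last statement.

\smallskip
The modules $A$ and $\End_Z(A\varepsilon)$ are reflexive, so it is enough to
compare them at a prime $\Gq$ of $Z$ of height one. Since $Z=\bigcap C_o$, we have
$Z_\Gq=(C_o)_{\Gq'}$ for some $o$ and some prime $\Gq'$ of height one. We show that
$A_\Gq=\End_{C_o}(L_o)_{\Gq'}$, which will complete the proof.

Let $\Delta\in S$ be the product of the $Q_{i_ai_b}(x_a,x_b)$ for $a<b$ and
$i_a\neq i_b$. After inverting $\Delta$, the algebra $H$ is the full endomorphism
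ring over $S$ of its polynomial representation. This settles the case
$\Delta\notin\Gq$.

Assume $\Delta\in\Gq$. Then $\Gq'$ is generated by a prime element of $S$, so it
does not contain $\pi^n=y_1\cdots y_n$. Consider the geometric fiber of $L_o$ at
$\Gq'$. The roots of each $g_i$ are distinct there, so the fiber is a sum of $n!$
distinct weight lines for $\bigoplus k[x]e(\bj)$. They are indexed by the
orderings of the $n$ roots. The element $\pi$ rotates the orderings invertibly.
The element $\tau_a$, or $(x_a-x_{a+1})\tau_a-1$ when the two labels are equal,
exchanges two neighbouring roots invertibly, except for the single pair of roots
on which $Q$ vanishes. These moves connect all orderings, because one root of
that pair can be moved around the circle the other way. So the fiber is a simple
module, and we conclude by Burnside's theorem and Nakayama's lemma.
\end{proof}

\section{$2$-Representations}
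\subsection{Factorizations}
Let $R$ be a polynomial ring over $k$ on a finite, possibly empty, set of
generators of positive degree. From now on, we extend scalars to $R$. We fix
polynomials $\gamma_i\in R[z]$, possibly zero, homogeneous of degree $m_i$ when
$\deg z=(\alpha_i,\alpha_i)$. The central element $W=W_\gamma$ has internal degree
$0$.

We place $A^m$ in cohomological degree $2m$. A {\em factorization} is a graded
$A$-module with an endomorphism $D$ of cohomological degree $1$ and internal
degree $0$ such that $D^2=W$. For each $i$ with $\gamma_i=0$, we also keep the
$\alpha_i$-component of the winding grading.

We denote by $\CD_\nu$ the coderived category of factorizations
\cite[\S 3.3]{Po}. It is the quotient of the homotopy category by the
{\em coacyclic} objects, which form the localizing subcategory generated by the
totalizations of short exact sequences. Since $A$ is noetherian, it is
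equivalent to the homotopy category of factorizations that are injective as
graded modules \cite[\S 3.7]{Po}. By Lemma \ref{le:B}, the formulas for $F_i$ and
$E_i$ define a functor $\CD_\nu\to\CD_{\nu+\alpha_i}$ and its right adjoint.

Let $\MF_\nu$ be the full subcategory of $\CD_\nu$ of objects isomorphic to
finitely generated factorizations. It is the usual absolute derived category
\cite[\S 3.11]{Po}. If $\gamma=0$, a regrading identifies it with
$D^b(A_\nu\mModgr)$, the derived category of equivariant coherent sheaves on the
non-commutative zastava.

The module $H_\nu$, with $D=0$, is a factorization. We denote by $\CT_\nu$ the
localizing subcategory of $\CD_\nu$ generated by its grading shifts.

\subsection{Natural transformations}\ 

$\bullet\ $The right action of $x_{n+1}$ on $B_{\nu,i}$ gives an endomorphism $X$
of $F_i$.

\smallskip
$\bullet\ $Let $A''=A_{\nu+\alpha_i+\alpha_j}$ and $e=e(\nu,i,j)$. The functor
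$F_jF_i$ is given by the bimodule $A''e/(A''\pi e+A''\pi\tau_{n+1}e)$, on which
$\pi\in A$ acts by $\pi\tau_{n+1}\tau_n$. Right multiplication by $\tau_{n+1}$ is
well defined on these quotients and commutes with $H$. It commutes with $\pi$,
because
$$\tau_{n+1}\cdot\pi\tau_{n+1}\tau_n=\pi\tau_n\tau_{n+1}\tau_n\equiv
\pi\tau_{n+1}\tau_n\cdot\tau_{n+1}\pmod{A''\pi}.$$
We obtain $T:F_jF_i\to F_iF_j$. The transformations $X$ and $T$ satisfy the quiver
Hecke relations, since they do on the underlying $H$-modules.

\smallskip
$\bullet\ $We have $K^1=A^1$ and $\Ext^1_A(H,H)=\Hom_H(A^1,H)$. So $\omega_1$ defines
a class $\omega\in\Ext^1_A(H,H)$.

\subsection{$2$-Verma modules}
The Naisse-Vaz algebra $\Omega=\Omega_\nu$ is generated by $H$ and, if $n>0$, by an
element $\omega$ of cohomological degree $-1$. This element commutes with the
$e(\bi)$, the $x_a$ and the $\tau_a$ for $a>1$, and it satisfies
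$$\omega^2=0\quad\text{and}\quad
\tau_1\omega\tau_1\omega+\omega\tau_1\omega\tau_1=0$$
(cf \cite[\S 3]{NaiVa2} and \cite[\S 3]{MakVa}). It is a dg algebra, with $d(H)=0$
and $d(\omega)=\gamma(x_1)$. We use two consequences of the basis theorem of
\cite[\S\S 3, 5]{NaiVa2}. First, $\Omega$ is free over $S$, of rank $2^n$ times that
of $H$. Second, $\Omega_{\nu+\alpha_i}e(\nu,i)$ and $e(\nu,i)\Omega_{\nu+\alpha_i}$ are
projective graded $\Omega_\nu$-modules.

Let $\Ind_i=\Omega_{\nu+\alpha_i}e(\nu,i)\otimes_{\Omega_\nu}-$ and let $\Res_i$ be its
right adjoint. Up to shifts, these are the functors by which Naisse and Vaz make
$\Gg$ act on the derived categories $D(\Omega_\nu,d)$. For $R=k$ and $\gamma=0$, this
is their universal $2$-Verma module. Their parabolic $2$-Verma modules correspond
to $\gamma_i=\pm z^{n_i}$ for $i$ in a subset of $I$ and $\gamma_i=0$ otherwise. (To
take Grothendieck groups, they pass to a full subcategory defined by a
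finiteness condition.)

We denote by $D^\co(\Omega,d)$ the coderived category of dg modules and by
$D^f(\Omega,d)$ the full subcategory of $D(\Omega,d)$ of dg modules with finitely
generated cohomology.

\begin{thm}\label{th:main}
For every $\Gg$ and every $\gamma$, there are equivalences of triangulated
categories
$$G:\CD_\nu\iso D^\co(\Omega_\nu,d)$$
with $G(H_\nu)\simeq\Omega_\nu$, $GF_i\simeq\Ind_iG$ and $GE_i\simeq\Res_iG$. Under these
isomorphisms, $X$ and $T$ correspond to right multiplication by $x_{n+1}$ and
$\tau_{n+1}$. The functor $G$ restricts to equivalences
$$\MF_\nu\iso D^f(\Omega_\nu,d)\quad\text{and}\quad\CT_\nu\iso D(\Omega_\nu,d).$$

In particular, for $R=k$ and $\gamma=0$, the category $\bigoplus_\nu\CT_\nu$ is the
universal $2$-Verma module of $\Gg$, and $\Omega_\nu\simeq\Ext^*_{A_\nu}(H_\nu,H_\nu)^\op$,
with $\omega$ corresponding to $\omega$. All the parabolic $2$-Verma modules are
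obtained by varying $\gamma$.
\end{thm}

The proof uses the following lemma.

\begin{lemma}\label{le:coacyclic}
Let $C=\bigoplus_{r\ge r_0}C_r$ be a factorization or a dg $\Omega$-module, where the
$C_r$ are graded submodules. Assume that $D=D_1+D_0+D_{-1}$ with
$D_j(C_r)\subset C_{r+j}$ and that the complex $(C,D_1)$ is exact. Then $C$ is
coacyclic.
\end{lemma}

\begin{proof}
The subobjects $C_{\le r}+D(C_r)=C_{\le r}\oplus D_1(C_r)$ form an exhaustive
filtration. A successive quotient is the direct sum of $M=C_r/D_1(C_{r-1})$ and
$D(M)$, and $D$ is injective on $M$. It is contracted by the map that is $0$ on $M$
and $D^{-1}$ on $D(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
{\em The resolution as a bimodule.} Let $L$ be a bounded complex of $A$-modules
with $L^{-s}$ concentrated in winding degrees at least $s$. We say that a map
$P\to L$ is {\em linear of degree $r$} if it sends $P^{-s}$ to $L^{-s+r}$ and lowers
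winding degrees by $r$. A homotopy between two such maps vanishes on the
generators $K^s$. So a closed linear map is the same as a morphism $H\to L[r]$ of
winding degree $-r$ in the derived category.

Let $\Omega'$ be the opposite of the algebra of closed linear maps $P\to P$. Its part
of degree $r$ is $\Ext^r_A(H,H)=\Hom_H(K^r,H)$. The algebra $\Omega'$ acts on the right
on $K=\bigoplus K^r$ and on $P=A\otimes_HK$.

Since $W$ acts by $0$ on $H$, there is a linear map $\delta':P\to P$ of degree $-1$
with $\delta\delta'+\delta'\delta=W$. It is unique, and $\delta'^2=0$, because closed
linear maps of negative degree vanish. The graded commutator with $\delta'$ is a
differential on $\Omega'$.

Define the cohomological degree on $P$ as the degree in the complex plus twice
the winding degree. Then $(P,\delta+\delta')$ is a factorization and a right dg
$\Omega'$-module, and linear maps of degree $r$ have cohomological degree $-r$. We
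put $G=\Hom_A(P,-)$. As a graded module, we have $G(M)=\Omega'\otimes_HM$. As a dg
module, we have $G(H)=\Omega'$.

\smallskip
{\em Induction.} Let $e=e(\nu,i)$. The complexes $P_{\nu'}e$ and $F_iP_\nu$ are both
resolutions of $H'e$. Let $\varphi:P_{\nu'}e\to F_iP_\nu$ be the closed linear map of
degree $0$ that lifts the identity. Given $u\in\Omega'_\nu$, there is a unique
$u'\in e\Omega'_{\nu'}e$ with $F_i(u)\circ\varphi=\varphi\circ u'$. By Lemma
\ref{le:B}(3), the map $\varphi\circ\delta'-F_i(\delta')\circ\varphi$ is closed and linear
of degree $-1$, hence zero. So $u\mapsto u'$ is a morphism of dg algebras. It extends
$H\to eH'e$, and it sends $\omega$ to $\omega e$ when $n>0$, since $\omega_1$ induces
$\id\otimes\omega_1$ on $H'e\otimes_HA^1$.

The map $f\mapsto F_i(f)\circ\varphi$ induces a morphism of dg modules
\begin{equation}\label{eq:ind}
\Omega'_{\nu'}e\otimes_{\Omega'_\nu}G(M)\to G(F_iM).
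\end{equation}
On graded modules, it is the identity of $\Omega'_{\nu'}e\otimes_HM$. So it is an
isomorphism, and it is compatible with $X$ and $T$.

\smallskip
{\em Identification of $\Omega'$.} Given $u\in\Hom_H(K^{r-1},H)$ and
$v\in\Hom_H(A^1,H)$, the product $uv$ is the restriction to
$K^r\subset A^1\otimes_HK^{r-1}$ of
\begin{equation}\label{eq:product}
b\otimes b'\mapsto v(b\cdot u(b')),
\end{equation}
up to a sign that depends only on $r$. The inclusion splits, because for $r>0$ the
part of $P$ of winding degree $r$ is an exact complex of projective $H$-modules.
So $\Omega'$ is generated by its parts of degrees $0$ and $1$. By Lemma
\ref{le:dual}, it is generated by $H$ and $\omega$.

We check the relations of $\Omega$. For $n=1$, we have $A=R[x,\pi]$, so $\omega$
commutes with $x_1$ and $\omega^2=0$. The morphisms $u\mapsto u'$ carry these relations
to all $n$, and they show that $\omega$ commutes with the $e(\bi)$. The naturality of
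$X$ and $T$ shows that $\omega$ commutes with $x_a$ and $\tau_a$ for $a>1$.

It is enough to check the last relation for $n=2$. Write $\tau=\tau_1$. By Lemma
\ref{le:basis}, the left $H$-module $K^2=\ker(A^1\otimes_HA^1\to A^2)$ is generated by
$\pi\otimes\pi\tau-\tau\pi\otimes\pi$. By (\ref{eq:product}), the elements
$\tau\omega\tau\omega$ and $\omega\tau\omega\tau$ are given, up to the same sign, by
$$b\otimes b'\mapsto\omega_1(b\,\omega_1(b'\tau)\tau)\quad\text{and}\quad
b\otimes b'\mapsto\omega_1(b\,\omega_1(b')\tau)\tau.$$
We have $\omega_1(\pi\tau)=1$ and $\omega_1(\pi)=\omega_1(\pi\tau^2)=0$. So the two maps
take the values $-\tau$ and $\tau$ on the generator, and their sum is $0$.

We obtain a surjection $\Omega\to\Omega'$. It is an isomorphism, since both sides are
free over $S$ of the same rank by Lemma \ref{le:P}. The map $\delta'$ sends
$1\in P^0$ to $W\in K^1$. So $d(\omega)=\omega_1(W)=\gamma(x_1)$, up to a global sign
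that we absorb in $\omega$. We identify the dg algebras $\Omega$ and $\Omega'$.

\smallskip
{\em Projectivity of $P$ over $\Omega$.} By Lemma \ref{le:P}, the complex
$P^\vee=\Hom_A(P,A)$, with the differential induced by $\delta$, is a projective
resolution of $\Theta[-n]$. So $\Hom_{A^\op}(P^\vee,\Theta)=\Theta\otimes_HK$, which has
zero differential, computes the self-extensions of the right $A$-module $\Theta$. By
duality, these identify with $\Ext_A^*(H,H)$, compatibly with the actions. This gives
an isomorphism of $(H,\Omega)$-bimodules $\Omega\iso\Theta\otimes_HK$. Hence
$$K^n\simeq\Theta^{-1}\quad\text{and}\quad
P\simeq A\otimes_H\Theta^{-1}\otimes_H\Omega$$
as graded bimodules.

As a consequence, the left adjoint $G'=P\otimes_\Omega-$ of $G$ is given on graded
modules by $A\otimes_H\Theta^{-1}\otimes_H-$. Both functors are exact and commute with
direct sums. They induce adjoint functors between the coderived categories.

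\smallskip
{\em The counit.} We have $G'G(M)=P\otimes_\Omega P^\vee\otimes_AM$ and
$P\otimes_\Omega P^\vee=P\otimes_HA$. Consider the evaluation map
$P\otimes_\Omega P^\vee\to A$, with the differential induced by $\delta$ alone. Its cone
is a bounded complex of projective right $A$-modules, with winding degrees bounded
below. After applying $-\otimes_AH$, it becomes the cone of $P\to H$. So it is exact
by Nakayama's lemma, and it splits over $A$.

Write the cone of the counit as the sum of $C_{-r}=P^{-r}\otimes_HM$ and $C_1=M$. The
component $D_1$ comes from $\delta$ and the evaluation, $D_0$ from the differential
of $M$, and $D_{-1}$ from $\delta'$. We have just shown that $D_1$ is exact. By Lemma
\ref{le:coacyclic}, the counit is an isomorphism in $\CD_\nu$.

\smallskip
{\em The unit.} Let $N$ be a dg $\Omega$-module. Write the cone of $N\to GG'(N)$ as the
sum of $C_{-1}=N$ and of the
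$$C_m=\Omega\otimes_HA^m\otimes_H\Theta^{-1}\otimes_HN\quad\text{for }m\ge0.$$
The component $D_1$ comes from $\delta$ and the unit, $D_0$ from $\delta'$ and the
differential of $N$, and $D_{-1}=0$. The complex $(C,D_1)$ depends only on the graded
module $N$, and it is an exact functor of $N$. The ideal generated by $\omega$ is
nilpotent, so to prove exactness we can assume $\omega N=0$.

In that case, $GG'(N)=P^\vee\otimes_H\Theta^{-1}\otimes_HN$. The resolution
$P^\vee\to\Theta[-n]$ splits over $H$. So the cohomology is the component
$\Hom_H(K^n,K^n\otimes_HN)$, and the unit maps $N$ isomorphically onto it. By Lemma
\ref{le:coacyclic}, the unit is an isomorphism in $D^\co(\Omega,d)$.

So $G$ is an equivalence. The isomorphism $GF_i\simeq\Ind_iG$ is (\ref{eq:ind}), and
we get $GE_i\simeq\Res_iG$ by taking right adjoints.

\smallskip
{\em The subcategories.} The algebra $\Omega$ is in non-positive degrees. So acyclic
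dg modules that are bounded below are coacyclic, and the bounded below derived
category is a full subcategory of $D^\co(\Omega,d)$ \cite[\S 3.4]{Po}. Every object of
$D^f(\Omega,d)$ is represented by a finitely generated dg module, whose image by $G'$
is finitely generated.

Conversely, let $M$ be a finitely generated factorization. Then $G(M)$ is bounded
below. Filter it so that $\delta$ is the leading term of the differential. The
filtration is finite in each degree, and it gives a spectral sequence from
$\Ext^*_A(H,M)$ to the cohomology of $G(M)$. The module $\Ext^*_A(H,M)$ is finite over
$Z$ and is killed by the elements of positive winding degree. So it is finite over
$S$, and $G(M)\in D^f(\Omega,d)$. This gives the equivalence for $\MF_\nu$.

Finally, morphisms from $\Omega$ to a dg module are given by its cohomology, both in
$D^\co(\Omega,d)$ and in $D(\Omega,d)$. So the localizing subcategory of
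$D^\co(\Omega,d)$ generated by the shifts of $\Omega$ is equivalent to $D(\Omega,d)$.
These subcategories are stable under $\Ind_i$. They are stable under $\Res_i$ because
$e(\nu,i)\Omega_{\nu'}$ is bounded and graded projective over $\Omega_\nu$, hence
cofibrant. Since $G(H)=\Omega$, this gives the equivalence for $\CT_\nu$.
\end{proof}

For $R=k$ and $\gamma=0$, the exact sequences of \cite[\S 5]{NaiVa2} now give
isomorphisms $E_iF_j\simeq F_jE_i$ for $i\neq j$ and distinguished triangles
$$F_iE_i\to E_iF_i\to k[\xi]\otimes(\id\oplus\id[1])\rightsquigarrow,$$
up to grading shifts, with $\deg\xi=(\alpha_i,\alpha_i)$.

\section{Integrable simple modules}
Let $\lambda$ be a dominant integral weight and let
$n_i=\langle\alpha_i^\vee,\lambda\rangle$. We take
$$\gamma_i(z)=z^{n_i}+\gamma_{i,n_i}z^{n_i-1}+\cdots+\gamma_{i,1},$$
where $R$ is the polynomial ring on the $\gamma_{i,r}$. The superpotential
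(\ref{eq:W}) is a function on $V_\nu\times\Spec R$. For $\Gg=\Gsl_2$, it is the one of
\cite[\S 4]{Rou3}.

Let $H_\nu^\lambda=H_\nu/(\gamma(x_1))$ be the cyclotomic quiver Hecke algebra over $R$.
By \cite{KanKa,Web1}, it is finite over $R$ and it is non-zero exactly when
$\lambda-\nu$ is a weight of the simple module of highest weight $\lambda$. Induction
and restriction are exact, and they define a $2$-representation of $\Gg$. The
finitely generated projective modules form the simple $2$-representation
$\CL(\lambda)$ of \cite[\S 4]{Rou2}.

\begin{thm}\label{th:simple}
There are equivalences
$$\MF_\nu\iso D^b(H_\nu^\lambda\mModgr)$$
that send $H_\nu$ to $H_\nu^\lambda$, send $F_i$ and $E_i$ to induction and restriction,
and are compatible with $X$ and $T$.

So $(E_i,F_i,X,T)$ define, up to shifts, a $2$-representation of $\Gg$ on
$\bigoplus_\nu\MF_\nu$. The category $\MF_\nu$ is non-zero if and only if $\lambda-\nu$ is
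a weight of the simple module of highest weight $\lambda$. The thick subcategory
generated by the shifts of the objects $F_{i_n}\cdots F_{i_1}(R)$ is equivalent to the
homotopy category of bounded complexes over $\CL(\lambda)$.
\end{thm}

\begin{proof}
We have $H^0(\Omega_\nu,d)=H_\nu^\lambda$. Naisse and Vaz \cite[\S 4]{NaiVa2} show that the
cohomology is concentrated in degree $0$ after specializing all the $\gamma_{i,r}$ to
$0$. The complex $(\Omega_\nu,d)$ is a bounded complex of free graded $R$-modules, with
internal degrees bounded below. So it is homotopy equivalent to a minimal complex,
and that complex is concentrated in degree $0$.

It follows that $\Omega_\nu\to H_\nu^\lambda$ is a quasi-isomorphism. These maps commute
with the morphisms that add a strand. They give equivalences
$D^f(\Omega_\nu,d)\iso D^b(H_\nu^\lambda\mModgr)$ that are compatible with induction,
restriction and the right actions of $x_{n+1}$ and $\tau_{n+1}$. We compose with the
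equivalences of Theorem \ref{th:main}. The object
$F_{i_n}\cdots F_{i_1}(R)=H_\nu e(\bi)$ is sent to $H_\nu^\lambda e(\bi)$, and these
modules generate the perfect complexes.
\end{proof}

The same proof applies to $R=k$ and $\gamma_i=z^{n_i}$. It realizes the
finite-dimensional cyclotomic quiver Hecke algebras by factorizations over $V_\nu$
itself.

\end{document}
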